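\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Li}{{\rm L}}
\newcommand{\Un}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Or}{{\rm O}}
\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
A transitive permutation group is almost elusive if its derangements of prime order form a single conjugacy class. Hall determined the primitive almost elusive groups whose socle is a classical group of twisted Lie rank at least $2$, up to a unitary family that Hou and Popescu have since excluded. We give a shorter proof of the combined result, by testing the maximal subgroups of the socle against a few explicit elements. The proof needs no classification of subgroups by the prime divisors of their orders, no number theory beyond Zsigmondy's theorem and elementary arguments, and no computer calculation.
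\end{abstract}

\title[Almost elusive classical groups]{A short proof of the classification of\\ almost elusive classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G\le{\rm Sym}(\Omega)$ be a finite transitive group of degree at least $2$, with point stabiliser $H$. The \emph{derangements} in $G$ are the elements that fix no point. Jordan \cite{Jordan} showed that they exist, and Fein, Kantor and Schacher \cite{FKS} that one of them has prime power order. There need not be one of prime order, in which case $G$ is called \emph{elusive}. By work of Giudici \cite{G}, the only almost simple primitive example is ${\rm M}_{11}$ on $12$ points.

Burness and Hall \cite{BHall} call $G$ \emph{almost elusive} if its derangements of prime order form exactly one conjugacy class. They reduced the primitive case to affine and almost simple groups, and they treated alternating and sporadic socles and those of Lie rank one. Hall dealt with the other classical groups in \cite{Hall} and with the remaining families in \cite{Hall2}. The socles considered in \cite{Hall} are the members of
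\[
\mathcal{G}=\big(\{\Li_n(q)\mid n\ge3\}\cup\{\Un_n(q),\PSp_n(q)\mid n\ge4\}\cup\{\POm^{\eta}_n(q)\mid n\ge7\}\big)\setminus\mathcal{F},
\]
where $\mathcal{F}=\{\Li_3(2),\Li_4(2),\PSp_4(2)',\PSp_4(3)\}$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}\label{t:main}
Let $G$ be an almost simple primitive permutation group with socle $G_0\in\mathcal{G}$ and point stabiliser $H$. Then $G$ is almost elusive if and only if $(G,H)$ appears in Table \ref{tab:main}, up to conjugacy in $\Aut(G_0)$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{lllc}\hline
G_0&\mbox{Type of }H&G&r\\ \hline
\Li_3(4)&\GL_1(4)\oplus\GL_2(4)&G_0.2_1,\ G_0.2_3,\ G_0.2^2&7\\
&\GL_3(2)&G_0.2_1,\ G_0.2_2,\ G_0.2^2&5\\
&A_6&G_0.2_3&7\\
\Un_4(2)&P_1,\ \ \GU_1(2)\wr S_4&\mbox{any}&5\\
&\Sp_4(2)&G_0.2&3\\
\Un_4(3)&P_2&G_0.2_2&7\\
\Un_5(2)&\GU_1(2)\perp\GU_4(2),\ \ \GU_1(2)\wr S_5&G_0.2&11\\
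\Un_6(2)&\Sp_6(2),\ \ \Un_4(3)&G_0.2&11\\
\PSp_4(7)&P_2&\mbox{any}&5\\
\Sp_6(2)&\Sp_2(2)\perp\Sp_4(2),\ \ \Or_6^-(2)&G_0&7\\
&\Or_6^+(2)&G_0&3\\ \hline
\end{array}
\]
\caption{The almost elusive groups, and the prime order $r$ of their derangements}
\label{tab:main}
\end{table}

\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 1]{Hall}. That statement allows one further possibility, in which $G_0=\Un_n(q)$ with $q$ even, $n\ge5$ is a prime dividing $q+1$, and $H$ fixes a non-degenerate $1$-space. Hou and Popescu \cite{HP} showed that it does not occur, using \cite[Lemma 2.12]{Hall}. We assume no result from either paper.
\end{remark}

\begin{remark}
Extensions are named as in the Atlas \cite{Atlas}. For $\Li_3(4)$, the symbols $2_1$, $2_2$, $2_3$ refer to graph-field, field and graph automorphisms. The group $\Un_4(3).2_2$ is obtained from $\Un_4(3)\cong\POm_6^-(3)$ by adjoining a reflection.
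\end{remark}

The proof in \cite{Hall} begins by listing all $(G_0,H)$ such that at most one prime divides $|G_0|$ but not $|H\cap G_0|$. This fills three tables and uses the classification in \cite{GPPS}. The entries are then eliminated in turn, with the help of several theorems on exponential Diophantine equations and of {\sc Magma}.

We bypass this list. Call two elements of $G_0$ \emph{inequivalent} if they are not conjugate in $\Aut(G_0)$. Call a subgroup $M$ of $G_0$ \emph{thin} if $G_0$ has two inequivalent elements of prime order, neither of which is $G_0$-conjugate to an element of $M$. If $H\cap G_0$ is thin then $G$ is not almost elusive, since $G_0$ is transitive. Thinness passes to subgroups and is preserved by automorphisms. So we may work with the maximal subgroups of $G_0$ itself, and novelty subgroups need no general treatment. Put
\[
\mathcal{E}=\{\Li_3(4),\ \Un_4(2),\ \Un_5(2),\ \Un_6(2),\ \Sp_6(2),\ \Omega_8^+(2)\}.
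\]

\begin{theorem}\label{t:thin}
Let $G_0\in\mathcal{G}\setminus\mathcal{E}$ and let $M$ be a maximal subgroup of $G_0$ that is not thin. Then, up to conjugacy in $\Aut(G_0)$, one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G_0=\Li_n(q)$ with $nq$ odd and $M=P_1$. If $n=3$ then $q+1$ is not a power of $2$.
\item[{\rm (ii)}] $G_0=\Un_4(3)$ or $\PSp_4(7)$, and $M=P_2$.
\item[{\rm (iii)}] $G_0=\Sp_4(4)$ and $M\cong(A_5\times A_5).2$.
\end{itemize}
\end{theorem}

Most of Theorem \ref{t:thin} follows from three pairs of elements, chosen once for each $G_0$. The first pair moves a subspace of dimension at most $2$, the second moves a subspace of dimension greater than $n/2$, and the third has orders at least $13$. The arithmetic is in Section \ref{s:num} and the pairs are constructed in Section \ref{s:class}. We prove Theorem \ref{t:thin} in Section \ref{s:thin}, and in Section \ref{s:main} we deduce Theorem \ref{t:main} by hand.

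The structural results we quote are Aschbacher's theorem, a theorem of Guralnick and Saxl (which depends on the classification of finite simple groups), and published data from \cite{BHR} and \cite{Atlas}. Several ideas are borrowed. Primitive prime divisors and counts of their classes are central to \cite{BHall,Hall}, and several of our derangements for geometric subgroups occur in \cite{Hall}. Counting $\Aut(G_0)$-classes of derangements follows Burness and Tong-Viet \cite{BTV}. Burness and Giudici \cite{BG2} applied the Guralnick--Saxl theorem to derangements of prime order. For even $f$, Lemma \ref{l:odd} follows \cite{HP} in using the quadratic character of $2$, together with the factorisation behind Schinzel's theorem \cite{Sch}.

\medskip
\noindent\textbf{Notation.} We follow \cite{KL} for classical groups and for the types of their subgroups. In particular, $P_k$ is the stabiliser of a totally singular $k$-space. We write $\Li_n^\epsilon(q)$ for $\Li_n(q)$ if $\epsilon=1$ and for $\Un_n(q)$ if $\epsilon=-1$. Throughout, $q=p^f$ with $p$ prime, $H_0=H\cap G_0$, and $J_i$ is a unipotent Jordan block of size $i$.

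\section{Number theoretic preliminaries}\label{s:num}

We use Zsigmondy's theorem \cite{Zsig} in the following form.

\begin{thm}\label{t:zsig}
Let $c$ and $e$ be integers with $|c|\ge2$ and $e\ge3$. Unless $(c,e)=(2,6)$ or $(-2,3)$, there is a prime $r$ modulo which $c$ has order $e$.
\end{thm}

Such a prime is a \emph{primitive prime divisor} of $c^e-1$, and $r\equiv1\pmod e$. We also need a familiar fact:
\begin{equation}\label{e:cat}
\mbox{if $r$ is prime and $r^l=2^N\pm1>1$, then $l=1$ or $r^l=9$.}
\end{equation}
Indeed, if $l>1$ is odd then $2^N$ has the odd factor $(r^l\mp1)/(r\mp1)>1$. If $l$ is even then $r^l\equiv1\pmod 8$, so $2^N=(r^{l/2}-1)(r^{l/2}+1)$ and $r^l=9$.

For a prime $r\nmid 2p$, define
\[
\Gamma_r=\langle p,-1\rangle\le\F_r^\times,\qquad \kappa(r)=|\F_r^\times:\Gamma_r|.
\]
We will see that elements of order $r$ fall into several $\Aut(G_0)$-classes when $\kappa(r)\ge2$.

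\begin{lem}\label{l:23}
Let $N\ge4$.
\begin{itemize}
\item[{\rm (i)}] If $p=2$ and $2^N\pm1$ is a power of a prime $r$, then it equals $r$ and $\kappa(r)\ge2$. If also $N\ge5$, then $\kappa(r)>2$.
\item[{\rm (ii)}] If $p=3$, $N$ is even and $(3^N+1)/2$ is a power of a prime $r$, then $\kappa(r)\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
In both parts $|\Gamma_r|\le2N$, so (i) follows from \eqref{e:cat}. In (ii), $r$ is a primitive prime divisor of $3^{2N}-1$. It also divides $3^{N_2}+1$, where $N_2$ is the $2$-part of $N$, so $N=N_2$. If $\kappa(r)=1$ then $r=2N+1\ge17$ is a Fermat prime, so $r\equiv2\pmod{15}$. But $(3^N+1)/2\equiv11\pmod{15}$, which is not a power of $2$ modulo $15$.
\end{proof}

\begin{lem}\label{l:mers}
Let $q+1=2^a$ and $e\in\{3,4,6\}$, with $(e,q)\ne(4,3),(4,7),(6,3)$. Then $q^e-1$ has a primitive prime divisor $r$ with $\kappa(r)\ge2$.
\end{lem}

\begin{proof}
By \eqref{e:cat} we have $q=p$. So we need a primitive prime divisor other than $5$ if $e=4$, and other than $7$ if $e=3$ or $6$. For $e=3$, note that $q\equiv0,1,3\pmod7$, so $q$ does not have order $3$ modulo $7$. For $e=6$, every prime divisor of $q^2-q+1$ is primitive, and $q^2-q+1\equiv3\pmod8$ is not a power of $7$.

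For $e=4$, every prime divisor of $(q^2+1)/2$ is primitive. If $(q^2+1)/2=5^l$ then $5^l-1=2^a(2^{a-1}-1)$, so $2^{a-2}$ divides $l$. Hence $5^{2^{a-2}}<2^{2a-1}$, which forces $a\le3$.
\end{proof}

\begin{lem}\label{l:odd}
Let $p=2$ and $\epsilon=\pm1$. Let $n\ge3$ be odd, with $n\ge5$ if $\epsilon=-1$, and assume that $(\epsilon q,n)\ne(2,3),(4,3),(-2,5),(-2,9)$. Let $Q$ be the set of primes dividing $q^n-\epsilon$ but not $q-\epsilon$. Then either $|Q|\ge2$, or $Q=\{r\}$ with $\kappa(r)\ge2$.
\end{lem}

\begin{proof}
Write $\epsilon q=c^g$, where $g=f$ if $\epsilon=1$, and $g$ is the odd part of $f$ if $\epsilon=-1$. Then $Q$ consists of the primes modulo which the order of $c$ divides $ng$ but not $g$. It is non-empty by Theorem \ref{t:zsig}. Suppose that $Q=\{r\}$ and $\kappa(r)=1$.

Let $\ell$ be the largest prime divisor of $n$. Theorem \ref{t:zsig}, applied to $ng$ and to its $\ell$-part, shows that $ng$ is a power of $\ell$. Applied to $ng/\ell$, it then shows that $n=\ell$. (Our hypotheses avoid its two exceptions.) Thus $n$ is prime, $g$ is a power of $n$, and $\epsilon q\equiv c\pmod n$. Put
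\[
\Phi=\frac{q^n-\epsilon}{q-\epsilon}=\sum_{i=0}^{n-1}(\epsilon q)^i .
\]
We have $\Phi\equiv n\pmod{q-\epsilon}$, and $n^2\nmid\Phi$ if $n$ divides $q-\epsilon$. So either $\Phi=r^l$ for some $l$, or $\Phi=nr^l$ and $n$ divides $c-1$.

Modulo $r$, the order of $2$ is the odd number $nf$ if $\epsilon=1$, and it is $2nf$ if $\epsilon=-1$. Hence $r=2nf+1$ and $\left(\frac2r\right)=\epsilon$. It follows that $nf\equiv3\pmod4$ if $\epsilon=1$, and $nf\equiv1,2\pmod4$ if $\epsilon=-1$.

Suppose $nf\equiv2\pmod4$, so $c=-4$. With $A=q^{n/2}$ we have
\[
q^n+1=(A+1-\sqrt{2A})(A+1+\sqrt{2A}).
\]
The factors are coprime integers greater than $A/2$. One of them is prime to $r$, so it divides $5(q+1)$. This forces $(q,n)=(4,5)$ and $r=21$, which is absurd. Therefore $f$ is a power of $n$, $c=\pm2$, $\Phi=r^l$ and $r\equiv3\pmod4$.

Suppose $f>1$. Then $\Phi\equiv1\pmod4$, so $l$ is even and $n$ is a square modulo $q-\epsilon$. If $\epsilon=1$ then $n\equiv q-1\equiv3\pmod4$ and $q-1\equiv1\pmod n$, so the Jacobi symbol $\big(\frac{n}{q-1}\big)$ is $-1$, a contradiction. If $\epsilon=-1$ then $3$ divides $q+1$, so $n\equiv1\pmod3$ and $3$ divides $r=2nf+1$, another contradiction.

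Finally, suppose $f=1$. If $\epsilon=1$ then \eqref{e:cat} gives $2^n-1=2n+1$, so $n=3$. If $\epsilon=-1$ then $n\equiv1\pmod4$, so $\Phi=(2^n+1)/3$ is $3$ modulo $4$ and $1$ modulo $5$. Thus $l$ is odd and $r\equiv1\pmod5$, whence $n=5$. Both cases were excluded.
\end{proof}

\section{Classical groups}\label{s:class}

In this section and the next, $G_0\in\mathcal{G}\setminus\mathcal{E}$. Let $V$ be the natural module, of dimension $n$ over $\F$, where $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. Put $m=\lfloor n/2\rfloor$. Write $G_0=S/Z$, where $S$ is ${\rm SL}(V)$, ${\rm SU}(V)$, $\Sp(V)$ or $\Omega(V)$ and $Z=Z(S)$. Let $\hM$ be the preimage in $S$ of a subgroup $M$ of $G_0$. We specify elements of $G_0$ by lifts in $S$.

\subsection{Subgroup structure}

The first result is Aschbacher's theorem \cite{Asch}; see \cite[Theorem 1.2.1 and Chapter 4]{KL}.

\begin{thm}\label{t:asch}
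A maximal subgroup $M$ of $G_0$ lies in one of the following collections.
\begin{itemize}
\item[$\C_1$:] Stabilisers of totally singular or non-degenerate subspaces, or of non-singular $1$-spaces.
\item[$\C_2$:] Stabilisers of decompositions of $V$ as a direct sum of $a$-spaces. If there is a form, the summands are non-degenerate, or there are two and both are totally singular.
\item[$\C_3$:] Normalisers of extension fields of $\F$ of prime degree $b$, where $b$ is odd in the unitary case. For $b=2$ the type is $\GL_m(q^2)$ if $G_0$ is linear, and otherwise $\Sp_m(q^2)$, $\Or_m^\eta(q^2)$ or $\GU_m(q)$.
\item[$\C_4,\C_7$:] Stabilisers of tensor decompositions $V_1\otimes\dots\otimes V_t$, where the $V_i$ carry non-degenerate unitary or bilinear forms if $V$ does. Here $n\ge4$ and $G_0\ne\PSp_4(q)$.
\item[$\C_5,\C_8$:] Subgroups contained modulo scalars in $\GL_n(q_0)$ or $\GU_n(q_0)$, with $q=q_0^b$ and $b>1$; subgroups of $\Li_n^\epsilon(q)$ of type $\Sp_n(q)$ or $\Or_n^\eta(q)$; and $\Or_n^\pm(q)<\Sp_n(q)$ with $q$ even.
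\item[$\C_6$:] Normalisers of absolutely irreducible $\ell$-groups $R$ of symplectic type, with $\ell\ne p$ prime. Here $n=\ell^t$ and $M\le\ell^{2t}.\Sp_{2t}(\ell)$.
\item[$\mathcal{S}$:] Almost simple absolutely irreducible subgroups.
\end{itemize}
\end{thm}

The next result is a weak form of \cite[Theorem 7.1]{GS}. Its exceptions are tabulated as the collections $\mathcal{A}$ and $\mathcal{B}$ in \cite[Section 1]{BG2}. For the structure of the groups in (iii) and (iv), see \cite[Section 8.2]{BHR}.

\begin{thm}\label{t:gs}
Let $n\ge6$ and let $M\in\mathcal{S}$ be maximal in $G_0$. If $\hM$ contains an element $x\ne1$ with $\dim[V,x]\le2$, then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $M$ has alternating socle and $V$ is its fully deleted permutation module.
\item[{\rm (ii)}] No prime divisor of $|M|$ exceeds $11$.
\item[{\rm (iii)}] $G_0=\Li_6^\epsilon(q)$ and $M\le{\rm PGL}_3^\epsilon(q)$; or $G_0\in\{\Omega_7(q),\Sp_6(q)\}$ and $M=G_2(q)$; or $G_0=\POm_8^+(q_0^3)$ and $M={}^3D_4(q_0)$.
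\item[{\rm (iv)}] $G_0=\POm_8^+(q)$ and a triality automorphism maps $M$ to a member of $\C_1\cup\C_5$.
\end{itemize}
\end{thm}

In small dimensions we read the following from the tables in \cite[Section 8.2]{BHR}.

\begin{thm}\label{t:low}
Let $n\le5$ and let $M\in\C_6\cup\mathcal{S}$ be maximal in $G_0$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $p\ge5$ and $|M|$ is not divisible by $p^2$, nor by $p$ if $n=3$.
\item[{\rm (ii)}] $G_0=\Li_5^\epsilon(q)$ and $M=5^2.\Sp_2(5)$, or $G_0=\Li_5(3)$ and $M={\rm M}_{11}$.
\item[{\rm (iii)}] $G_0=\Un_4(3)$ and $M=2^4.A_6$, $\Li_3(4)$ or $A_7$.
\item[{\rm (iv)}] $G_0=\PSp_4(q)$, and either $p\ge5$ and $M=\Li_2(q)$ acts on a symmetric cube, or $p=2$ and $M={\rm Sz}(q)$.
\end{itemize}
\end{thm}

\subsection{Conjugacy classes}

The standard facts recalled here are in \cite[Chapters 2 and 3]{BG}. For a prime $r\nmid2p$, let $\Delta_r\le\Gamma_r$ be $\langle\epsilon q\rangle$ if $G_0=\Li_n^\epsilon(q)$, and $\langle q,-1\rangle$ otherwise. Put $d(r)=|\Delta_r|$.

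If $x$ is an isometry of order $r$, then $[V,x]$ is an orthogonal sum of \emph{blocks}. These are non-degenerate invariant $d(r)$-spaces, on each of which the eigenvalues of $x$ form a $\Delta_r$-orbit. (In the linear case, ignore the references to a form.) A block is irreducible except in two cases: $G_0$ is unitary and $d(r)$ is even, or $G_0$ is symplectic or orthogonal and $q$ has odd order modulo $r$. In these cases it is \emph{split}, that is, the sum of two non-isomorphic irreducible totally singular subspaces. In an orthogonal space, irreducible blocks have minus type and split blocks have plus type. Conversely, any non-degenerate $d(r)$-space of the right type is the only block of some isometry of order $r$.

We name the following elements of $S$.
\begin{itemize}
\item $x_e$, for $3\le e\le n$, has a single block, of dimension $e$. Its order is any primitive prime divisor of $(\epsilon q)^e-1$, or of $q^e-1$ in the symplectic and orthogonal cases. In these two cases we require $e$ to be even, and $e<n$ if $V$ has plus type. By Theorem \ref{t:zsig}, $x_e$ exists unless $q=2$ and $e=3$ (unitary case) or $e=6$ (other cases).
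\item $y_j$ is defined in the symplectic and orthogonal cases, for $j\ge3$ at most the Witt index. It acts irreducibly on two dual totally singular $j$-spaces and trivially on the orthogonal complement of their sum. Its order is a primitive prime divisor of $q^j-1$. If $(j,q)=(6,2)$, we instead let $y_6$ act on the two $6$-spaces with order $7$ and no fixed vectors. For odd $j$, it has a single split block.
\item $u$ is a long root element. It has Jordan form $[J_2^2,J_1^{n-4}]$ in the orthogonal case, and is a transvection otherwise.
\item $w$, for $q\ne3$, has odd prime order $s\mid q^2-1$ and eigenvalues $\lambda,\lambda^{-1},1,\dots,1$. We take $s=3$ if $f=1$, $s=7$ if $q=8$, and otherwise a primitive prime divisor of $p^{2f}-1$. So if $q=q_0^b$ with $b>1$, then $s\ge5$ and $s\nmid q_0^2-1$.
\item $h=\diag(\lambda,\lambda,\lambda,\lambda^{-3})$ is defined for $G_0=\Li_4^\epsilon(q)$ when $q-\epsilon$ has an odd prime divisor, which we take as the order of $\lambda$.
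\end{itemize}

If $p$ is odd, the Jordan blocks of odd size of a symplectic element have even multiplicities, as do the blocks of even size of an orthogonal element. A Jordan form that meets the orthogonal condition occurs in spaces of every type if it has an odd block, and in plus type otherwise.

Let $A\le\Aut(G_0)$ be induced by the semisimilarities of $V$, together with duality in the linear case. Its index is $2$ for $\Sp_4(2^f)$, $3$ for $\POm_8^+(q)$, and $1$ otherwise. When the index is $1$, unipotent elements with different Jordan forms are inequivalent. In $\POm_8^+(q)$ the class of $u$ is invariant under all automorphisms.

\begin{lem}\label{l:fuse}
Let $x\in S$ have prime order $r\nmid2p|Z|$ with $\kappa(r)\ge2$, and suppose its eigenvalues other than $1$ lie in one $\Gamma_r$-orbit. Assume that $\kappa(r)>2$ if $G_0=\Sp_4(2^f)$, and that $r\nmid q^4-1$ if $G_0=\POm_8^+(q)$. Then $x$ is inequivalent to one of its nontrivial powers.
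\end{lem}

\begin{proof}
An element of $A$ lifts to an automorphism of $S$ that raises eigenvalues to a power in $\Gamma_r$. Since $r\nmid|Z|$, the nontrivial powers of $x$ meet at least $\kappa(r)$ classes under $A$. This suffices unless $G_0=\POm_8^+(q)$. There the Sylow $r$-subgroups are cyclic and $r$ divides $|G_2(q)|$. So $x$ is centralised by a triality automorphism, and its $A$-class is an $\Aut(G_0)$-class.
\end{proof}

\begin{lem}\label{l:pairs}
The group $G_0$ contains the following pairs of inequivalent elements of prime order.
\begin{itemize}
\item[{\rm (i)}] For $n\ge4$, a \emph{narrow pair}: each member $x$ has $\dim[V,x]\le2$.
\item[{\rm (ii)}] For $n\ge4$ and $G_0\ne\PSp_4(q)$, a \emph{wide pair}: each member has a single block, of dimension greater than $n/2$.
\item[{\rm (iii)}] For $n\ge6$, a \emph{tall pair}: each member has a single block and has order $r\ge13$, with $3\le d(r)<r-1$.
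\end{itemize}
\end{lem}

\begin{proof}
(i) Take $u$ and $w$. If $q=3$, replace $w$ by $[J_3,J_1^{n-3}]$ in the orthogonal case and by $[J_2^2,J_1^{n-4}]$ otherwise.

(ii) Take the following, where $j$ is the odd member of $\{m-1,m\}$:
\[
\begin{array}{c|c|c|c}
\Li_n^\epsilon(q)&\PSp_n(q),\ \POm_n^-(q)&\Omega_n(q),\ n\mbox{ odd}&\POm_n^+(q)\\ \hline
x_n,\ x_{n-1}&x_n,\ x_{n-2}&x_{n-1},\ x_{n-3}&x_{n-2},\ y_j
\end{array}
\]
One of these fails to exist only for $\Li_6(2)$, $\Li_7(2)$, $\Sp_8(2)$ and $\Omega_8^-(2)$. There we take two inequivalent powers of $x_5$, $x_7$, $x_8$, $x_8$ respectively. These have orders $31$, $127$, $17$, $17$, so Lemma \ref{l:fuse} applies.

(iii) If $q$ has order $3$, $4$ or $6$ modulo $r$, then $3\le d(r)\le6$ and $S$ has an element of order $r$ with a single block. If $f>1$, use primitive prime divisors of $p^{4f}-1$ and $p^{6f}-1$, which are at least $13$. If $q=p>2$, then primitive prime divisors of $p^3-1$ and $p^6-1$ are distinct and are $1$ modulo $6$. One of them satisfies $r\ge13$, and $|\Gamma_r|=6$, so Lemma \ref{l:fuse} applies. If $q=2$, apply Lemma \ref{l:fuse} to $x_5$ in the linear case, $x_7$ in the unitary case and $x_8$ otherwise. These have orders $31$, $43$ and $17$.
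\end{proof}

\begin{lem}\label{l:even}
Let $q$ be even.
\begin{itemize}
\item[{\rm (i)}] If $G_0=\Li_n^\epsilon(q)$ with $n$ odd, then $G_0$ has two inequivalent elements of prime order that fix no $1$-space. For $n=3$, both are of the form $x_3$.
\item[{\rm (ii)}] If $G_0=\Sp_n(q)$ or $\Omega_n^\eta(q)$, where $\eta=\pm$, then $\Omega_n^\eta(q)\le G_0$ contains two inequivalent elements of prime order that fix no nonzero vector, unless $(G_0,\eta)=(\Sp_4(4),-)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take a Singer subgroup of $\GL_n^\epsilon(q)$, of order $q^n-\epsilon$. For each prime $r$ in the set $Q$ of Lemma \ref{l:odd}, its elements of order $r$ lie in $S$. Their eigenvalues lie outside $\F$ and in one $\Delta_r$-orbit. Now apply Lemmas \ref{l:odd} and \ref{l:fuse}. This leaves only $\Un_9(2)$. There we take $x_9$ and the sum of three copies of a $3\times3$ monomial matrix with characteristic polynomial $X^3-\omega$, where $\omega\in\F_4$ has order $3$.

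(ii) The group $\Omega_n^\eta(q)$ has a cyclic subgroup of order $q^m-\eta1$ whose nontrivial elements have all their eigenvalues of the form $\lambda^{\pm q^i}$, for some $\lambda\ne1$. Apply Lemma \ref{l:23}(i) with $N=mf\ge4$, and then Lemma \ref{l:fuse}. For $\Omega_8^+(q)$ the latter is not needed, since $q^4-1$ is not prime.
\end{proof}

\section{Proof of Theorem \ref{t:thin}}\label{s:thin}

Let $M$ be maximal in $G_0$. We look for two inequivalent derangements of prime order in the action of $G_0$ on the cosets of $M$. Unless we say otherwise, the two elements exhibited have different orders.

\subsection{Geometric subgroups}

\begin{prop}\label{p:c1}
Theorem \ref{t:thin} holds for $M\in\C_1$.
\end{prop}

\begin{proof}
We may assume that $M$ is the stabiliser of a $k$-space $U$ with $k\le m$. Choose an irreducible $g\in{\rm SL}_2(q)$ of odd prime order dividing $q+1$, or of order $4$ if $q+1$ is a power of $2$. For even $n$, the element $z=g\oplus\dots\oplus g$ of $\Sp_n(q)$ has prime order modulo scalars and fixes no $1$-space.

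First let $G_0=\PSp_4(q)$, so $M=P_1$ or $P_2$ and $x_4$ is a derangement. If $k=1$ then so is $z$. If $k=2$ and $g$ has odd order, then so is $g\oplus I_2$, whose invariant $2$-spaces are non-degenerate. Otherwise Lemmas \ref{l:mers} and \ref{l:fuse} give two inequivalent elements $x_4$, unless $q=7$.

For the other groups with $n\ge4$, consider the wide pair. If a member $x$ fixes $U$, then either $U\le C_V(x)$, or $U$ contains just one half of a split block and is therefore totally singular. So the wide pair consists of derangements except in the following six cases, the first of which includes $n=3$.

\smallskip\noindent\textbf{Case (a):} \emph{$G_0$ is linear and $k=1$.} If $n$ is even, use $z$ and $x_n$. For $\Li_6(2)$, replace $x_6$ by the sum of two irreducible blocks of order $7$. If $n$ is odd and $q$ is even, use Lemma \ref{l:even}(i). If $n=3$ and $q+1$ is a power of $2$, use Lemmas \ref{l:mers} and \ref{l:fuse}. What remains is part (i) of the theorem.

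\smallskip\noindent\textbf{Case (b):} \emph{$G_0$ is unitary and $U$ is a non-degenerate $1$-space.} If $n$ is odd and $q$ is even, use Lemma \ref{l:even}(i). Otherwise there is an element $x$ of order $p$ whose Jordan blocks all have size $2$ or $3$. Then $C_V(x)\le[V,x]=C_V(x)^\perp$, so $x$ is a derangement, and so is $x_n$.

\smallskip\noindent\textbf{Case (c):} \emph{$G_0$ is unitary, $U$ is totally singular and $k=m$.} For odd $e$, a totally singular subspace fixed by $x_e$ lies in $C_V(x_e)$, so $x_e$ is a derangement. If $n\ge5$, then two of $x_3,x_5,x_7$ exist. If $n=4$, use $x_3$ and $h$, noting that $h$ fixes no totally singular $2$-space. If $h$ does not exist, then Lemma \ref{l:mers} (with $e=6$) and Lemma \ref{l:fuse} give two inequivalent elements $x_3$, unless $q=3$.

\smallskip\noindent\textbf{Case (d):} \emph{$G_0=\POm_n^+(q)$, $U$ is totally singular and $k\ge m-1$.} Use $x_4$ and $x_{n-2}$. Their blocks are irreducible and their fixed spaces have Witt index $m-3$ and $0$.

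\smallskip\noindent\textbf{Case (e):} \emph{$G_0$ is symplectic or orthogonal, $U$ lies in a non-degenerate subspace of dimension $2$ ($n$ even) or $3$ ($n$ odd), and $U$ is not a non-singular $1$-space.} In the symplectic case use $x_n$ and $y_m$, and for odd $n$ use $x_{n-1}$ and $y_m$. For $\POm_n^\pm(q)$, whichever of $x_n$ and $y_m$ exists is a derangement. The fixed spaces of $x_{n-2}$ and $y_{m-1}$ are non-degenerate $2$-spaces of opposite types. As $U$ does not embed in both, one of these two elements is a second derangement. (This case does not arise for $\Omega_8^-(2)$, whose wide pair is irreducible.)

\smallskip\noindent\textbf{Case (f):} \emph{$G_0$ is orthogonal and $U$ is a non-singular $1$-space.} If $q$ is even then $M$ fixes a nonzero vector, so Lemma \ref{l:even}(ii) applies. Let $q$ be odd. If $n$ is even then $x_n$ or $y_m$ is a derangement. If $n$ is odd then $x_{n-1}$ and $y_m$ each fix a unique non-singular $1$-space, and these lie in different orbits, so one of them is a derangement.

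As in Case (b), an element of order $p$ with no Jordan block $J_1$ is also a derangement. There is one of the form $[J_3^a,J_2^{2b}]$ unless $G_0=\POm_8^-(q)$. For that group, use $[J_5,J_3]$ if $p\ge5$. If $p=3$, then Lemma \ref{l:23}(ii) with $N=4f$ and Lemma \ref{l:fuse} give two inequivalent elements $x_8$.
\end{proof}

\begin{prop}
Theorem \ref{t:thin} holds for $M\in\C_2$.
\end{prop}

\begin{proof}
Suppose there are two totally singular summands. An element $x_e$ with an irreducible block has odd order and fixes no totally singular $m$-space, so it is a derangement. In the orthogonal case use $x_4$ and $x_{n-2}$. Otherwise use $x_{n-1}$ (unitary case) or $x_n$ (symplectic case), together with the transvection $u$. The latter can neither fix both summands nor interchange them.

In the other cases, let $x\in\hM$ have order $r$ and a single block. If $x$ fixes every summand, then its block lies in one of them and $d(r)\le a$. If not, then every nontrivial $r$th root of unity is an eigenvalue of multiplicity at least $a$, so $a=1$ and $d(r)=r-1$. Hence the wide pair consists of derangements if $a\ge2$, and the tall pair does if $a=1$.

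It remains to treat $a=1$ with $n\le5$, and $G_0=\PSp_4(q)$. In the first case $x_3$ is a derangement, since $d(r)=3$ is odd. For a second one, take $x_5$ if $n=5$, and $u$ if $p$ is odd. If $p=2$ and $n=4$, take $x_4$ of order a primitive prime divisor of $2^{4f}-1$, which exceeds $5$. If $p=2$ and $n=3$, apply Lemma \ref{l:even}(i).

For $\PSp_4(q)$, every $x_4$ is a derangement. If $p\ge5$ then so is $[J_4]$. If $p\le3$, then Lemma \ref{l:23} with $N=2f$ and Lemma \ref{l:fuse} give two inequivalent elements $x_4$, unless $q=4$. This is part (iii) of the theorem.
\end{proof}

\begin{prop}
Theorem \ref{t:thin} holds for $M\in\C_3$.
\end{prop}

\begin{proof}
Let $K$ be the extension field and let $x\in\hM$ have prime order. If $x$ is $K$-linear, then $b$ divides $\dim[V,x]$. If not, then $x$ has order $b$ and $V$ is a free $\F\langle x\rangle$-module, so $\dim[V,x]=n(b-1)/b$. In particular, transvections are derangements. If $b$ is odd and $n>3$, then so are both members of the narrow pair. If $n=3$, then $|M|$ divides $3(q^2+q+1)$, and we use $u$ together with an involution ($p$ odd) or $w$ ($p=2$).

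Now let $b=2$, so that elements of odd order in $\hM$ are $K$-linear. Both $x_3$ and $y_3$ have a homogeneous component of dimension $3$, so they are derangements. With $u$, this settles the linear groups and the symplectic groups with $n\ge6$. For $\PSp_4(q)$ and the orthogonal groups we need one more derangement.

If $M$ has type $\GU_m(q)$, take $x_4$: a unitary element of this order has $\dim_K[V,x]\ge4$. Otherwise $\dim_K[V,x]$ is even for all semisimple $x\in\hM$ of odd order, because eigenvalues occur in inverse pairs. So we take $w$, or $x_6$ if $q=3$.
\end{proof}

\begin{prop}
Theorem \ref{t:thin} holds for $M\in\C_4\cup\C_7$.
\end{prop}

\begin{proof}
If $r$ is the order of a member of the wide pair, then $r>d(r)>n/2$. Since $t\le n/2$ and $\dim V_i\le n/2$, the prime $r$ divides neither $t!$ nor the order of the similarity group of any $V_i$. So $r$ does not divide $|M|$.
\end{proof}

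\begin{prop}
Theorem \ref{t:thin} holds for $M\in\C_5\cup\C_8$.
\end{prop}

\begin{proof}
Suppose $M$ lies in $\GL_n(q_0)$ or $\GU_n(q_0)$ modulo scalars. If $x\in\hM$ then, for a suitable sign, $x^{\pm q_0}$ has the same eigenvalues as $\mu x$ for some $\mu\in\F$. For $x=w$ we get $\mu=1$: if $n\ge4$ then $1$ is the only repeated eigenvalue, and if $n=3$ then $\mu^3=\mu^s=1$. This gives $s\mid q_0^2-1$, which is false, so $w$ is a derangement.

If $n\ge4$, take $x_4$ of order a primitive prime divisor $r$ of $p^{4f}-1$. If $x_4\in\hM$ then $\mu^r=1$, so $\mu=1$ and $\pm q_0\in\Delta_r$. This is impossible, as $q_0$ has order $4b$ modulo $r$. If $n=3$, take $x_3$ of order a primitive prime divisor of $p^{3f}-1$ for type $\GL_3(q_0)$, or of $q_0^3-1$ for type $\GU_3(q_0)$. This order does not divide $|M|$.

Next suppose $G_0=\Li_n^\epsilon(q)$ and $M$ has type $\Sp_n(q)$ or $\Or_n^\eta(q)$. Now each $x\in\hM$ has the same eigenvalues as $\mu x^{-1}$ for some $\mu\in\F$. This excludes $x_e$ for odd $e$, because $\mu=1$ and $-1\notin\Delta_r$. So we are done if $n\ge5$. For $n\le4$ we use $x_3$ and one of the following: $u$ for orthogonal type (where $p$ is odd), $[J_3,J_1]$ for symplectic type with $p$ odd, and $h$ for $p=2$. Note that $h\in\hM$ would give $\mu=\lambda^2=\lambda^{-6}$.

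Finally, suppose $M=\Or_n^{-\eta}(q)<\Sp_n(q)$ with $q$ even. Two quadratic forms with the same polar form differ by the square of a linear form. So an element with no nonzero fixed vector preserves at most one of them. Hence the elements in Lemma \ref{l:even}(ii) are derangements, and the only exception is $\Or_4^+(4)\cong(A_5\times A_5).2$.
\end{proof}

\subsection{Non-geometric subgroups}

It is convenient to include $\C_6$ here.

\begin{prop}
Theorem \ref{t:thin} holds for $M\in\C_6\cup\mathcal{S}$ with $n\ge6$.
\end{prop}

\begin{proof}
By the narrow pair, we may assume that $\hM$ contains some $x\ne1$ with $\dim[V,x]\le2$. By the tall pair, we may assume that $|M|$ has a prime divisor greater than $11$.

If $M\in\C_6$, choose $y\in R$ not commuting with $x$. The fixed space of $[x,y]\in R$ has codimension at most $4$. For a nontrivial element of $R$ this codimension is at least $n/2$. So $n\le8$, and no prime divisor of $|M|$ exceeds $7$, a contradiction.

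Now apply Theorem \ref{t:gs}. In (i), an element of $\hM$ of prime order $r\nmid 2p$ has every nontrivial $r$th root of unity as an eigenvalue, so the tall pair consists of derangements. We have excluded (ii), and (iv) is covered by the previous subsection.

In (iii), the orders of $x_4$ and $x_5$ do not divide $|{\rm PGL}_3^\epsilon(q)|$. Primitive prime divisors of $q_0^4-1$ and $q_0^{18}-1$ divide $|\POm_8^+(q_0^3)|$ but not $|{}^3D_4(q_0)|$. Finally, the order of $x_4$ does not divide $|G_2(q)|$. A semisimple element of $G_2(q)$ has eigenvalues $\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$ (and $1$ if $n=7$) with $\alpha\beta\gamma=1$, so it cannot have exactly two eigenvalues different from $1$. Thus $w$ is a derangement, as is an involution $\diag(-I_2,I_5)\in\Omega_7(3)$ when $q=3$.
\end{proof}

\begin{prop}
Theorem \ref{t:thin} holds for $M\in\C_6\cup\mathcal{S}$ with $n\le5$.
\end{prop}

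\begin{proof}
We follow Theorem \ref{t:low}. For $p\ge5$, the elements of order $p$ in $G_0$ have two Jordan forms if $n=3$, and at least three if $n\ge4$. In (i), $M$ meets none of these if $n=3$, and at most one otherwise. The subgroup $\Li_2(q)$ in (iv) meets only $[J_4]$. The group ${\rm Sz}(q)$ has order prime to $3$ and has one class of involutions, whereas $\Sp_4(q)$ has three.

In (ii), use $x_3$ and $x_5$, whose orders exceed $5$. For ${\rm M}_{11}$, use instead two inequivalent elements $x_3$ of order $13$, given by Lemma \ref{l:fuse}.

In (iii), $M$ has at most two classes of elements of order $3$, and each such element lies in a subgroup $A_4$. Two transvections in $\Un_4(3)$ either commute or generate ${\rm SL}_2(3)$, so $M$ contains no transvection. Since $\Un_4(3)$ has four classes of elements of order $3$ (see \cite{Atlas}), $M$ also misses a class with a different Jordan form.
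\end{proof}

By Theorem \ref{t:asch}, this completes the proof of Theorem \ref{t:thin}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Note that the order of a derangement of prime order divides $|\Omega|$. We begin with two of the examples.

\begin{lem}\label{l:o5}
Let $G_0=\PSp_4(q)$ with $q\in\{3,7\}$, and let $H$ be of type $P_2$. Then $G$ is almost elusive, with derangements of order $5$.
\end{lem}

\begin{proof}
We have $G\le{\rm SO}_5(q)$, acting on the $40$ or $400$ singular $1$-spaces of $\F_q^5$. An involution has an eigenspace of dimension at least $3$, so it fixes a point. The elements of order $5$ form one class, and $5$ does not divide $|H|$.
\end{proof}

\subsection{The exceptions in Theorem \ref{t:thin}}

\begin{prop}
Theorem \ref{t:main} holds for $G_0\notin\mathcal{E}$.
\end{prop}

\begin{proof}
Suppose $G$ is almost elusive. Then $H_0$ is not thin, so it lies in one of the subgroups $M$ in Theorem \ref{t:thin}. We take the three cases in turn, and verify the examples as they arise.

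\smallskip\noindent\textbf{Case (i).} Let $f'$ be the odd part of $f$, and choose $x_n$ of order a primitive prime divisor $r$ of $p^{nf'}-1$. As $p$ has odd order modulo $r$, the derangements $x_n$ and $x_n^{-1}$ are not conjugate in ${\rm P\Gamma L}_n(q)$. So $G$, and hence $H$, contains an element interchanging $1$-spaces and hyperplanes. Therefore $H_0$ fixes both a $1$-space and a hyperplane.

If these are complementary, then $[J_3,J_2^{(n-3)/2}]$ is a derangement. If they are incident, then so is $x_{n-1}$ for $n\ge5$. For $n=3$ use $g\oplus I_1$, where $g\in{\rm SL}_2(q)$ has odd prime order dividing $q+1$. In each case we have a contradiction.

\smallskip\noindent\textbf{Case (ii).} Here $G_0$ has derangements of order $5$ (for $\PSp_4(7)$) or $7$ (for $\Un_4(3)$), so $H_0$ meets every $G_0$-class of any other prime order. In $\PSp_4(7)$, an element $[J_4]$ fixes a unique $2$-space. In $\Un_4(3)$, the element $x_4$ fixes just two $2$-spaces, and a transvection cannot fix both. So $H_0$ fixes a unique totally singular $2$-space, and $H$ is of type $P_2$ by maximality. Lemma \ref{l:o5} now deals with $\PSp_4(7)$.

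Let $G_0=\Un_4(3)$, so $|\Omega|=2^4\cdot7$ and ${\rm Out}(G_0)=D_8$. The two $G_0$-classes of elements of order $7$ fuse in $G$ exactly when $G\not\le{\rm PGU}_4(3)$. If $G/G_0$ contains the centre of $D_8$, then $G$ contains the derangement $\diag(-1,1,1,1)$. So $G/G_0$ is generated by a non-central involution, and there are two choices up to conjugacy.

View $\Aut(G_0)$ as the projective similarity group of a $6$-dimensional orthogonal space of minus type over $\F_3$, and $\Omega$ as the set of singular $1$-spaces. The first choice is $G_0.2_2$, obtained by adjoining a reflection. An involution in $G\setminus G_0$ lifts to an isometry of determinant $-1$. Its square cannot be $-1$, so it has an eigenspace of dimension at least $3$ and fixes a point. Also $G_0$ has one class of involutions, which meets $H_0$. So $G_0.2_2$ is almost elusive.

The second choice contains similarities with multiplier $-1$. Identify the space with $\F_9^3$, with form ${\rm Tr}(\xi(z_1^2+z_2^2+z_3^2))$ for a non-square $\xi\in\F_9$. Multiplication by $\sqrt{-1}$ is such a similarity. It has order $2$ modulo scalars and has no eigenvector, so this group is not almost elusive.

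\smallskip\noindent\textbf{Case (iii).} The four $G_0$-classes of elements of order $17$ consist of derangements, so $G=\Aut(G_0)=G_0.4$. By \cite{Atlas}, either $H_0$ is a maximal subgroup $S_6$ of $G_0$, which is thin by Theorem \ref{t:thin}, or $|H_0|$ is $2^83^2$, $2^35^2$ or $2^217$. In the latter cases $H_0$ misses two of the four prime divisors of $|G_0|$.
\end{proof}

\subsection{The groups in $\mathcal{E}$}

For these six socles, the possibilities for $H$ and the numbers of conjugacy classes are taken from \cite{Atlas}.

\begin{prop}
Theorem \ref{t:main} holds for $G_0=\Li_3(4)$.
\end{prop}

\begin{proof}
The group $G_0$ has one class of elements of each of the orders $2$ and $3$, and two of each of the orders $5$ and $7$. By considering eigenvalues, the classes of order $5$ are fused by $2_1$ and $2_2$ but not by $2_3$. Those of order $7$ are fused exactly by the automorphisms outside ${\rm P\Gamma L}_3(4)$.

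Unless $H_0$ misses two primes, it is $2^4{:}A_5$, $A_5$, $A_6$ or $\Li_3(2)$. In the first case $G\le{\rm P\Gamma L}_3(4)$, so there are two classes of derangements of order $7$. In the others, the derangements of prime order in $G_0$ are the elements of order $7$, $7$ and $5$, respectively.

If $3$ divides $|G:G_0|$ then $H_0=A_5$, of type $\GL_1(4)\oplus\GL_2(4)$. Then an irreducible element of order $3$ in ${\rm PGL}_3(4)\le G$ is a further derangement. So we may assume $G\le G_0.2^2$.

Each nontrivial coset of $G_0$ in $G_0.2^2$ contains one class of involutions. Hence $G$ is almost elusive if and only if it fuses the two classes of derangements and $H$ contains an involution in each nontrivial coset of $G_0$ in $G$. The second condition is automatic for $A_5$ and $\Li_3(2)$, all of whose extensions of degree $2$ split. The group $A_6$ extends to ${\rm M}_{10}$, $S_6$ and ${\rm PGL}_2(9)$ in $G_0.2_1$, $G_0.2_2$ and $G_0.2_3$, and only the first of these extensions is non-split. This gives the first three rows of Table \ref{tab:main}.
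\end{proof}

\begin{prop}
Theorem \ref{t:main} holds for $G_0=\Un_n(2)$ with $n=4,5,6$.
\end{prop}

\begin{proof}
Fix an orthonormal basis, and let $\phi$ square coordinates, so $G_0.2=G_0\langle\phi\rangle$. Let $E$ be the elementary abelian group generated by $\phi$ and the $m=\lfloor n/2\rfloor$ permutation matrices $(1\,2),(3\,4),\dots$. For even $n$, let $\gamma$ be the product of these generators. Its fixed vectors form a symplectic $\F_2$-space, and its centraliser in $G_0.2$ is $\Sp_n(2)\times2$.

The group $G_0.2$ has $m$ classes of inner involutions, distinguished by Jordan form. It has two classes of outer involutions if $n$ is even, and one if $n=5$. Since $\phi$ fixes a non-singular $1$-space and $\gamma$ does not, \emph{$E$ meets every class of involutions in $G_0.2$}. Let $\omega\in\F_4$ have order $3$, and let $t_i$ be diagonal with $i$ entries $\omega$, $i$ entries $\omega^{-1}$ and all other entries $1$.

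\smallskip\noindent\emph{Let $n=4$.} The classes of elements of order $3$ in $G_0$ are represented by $t_1$, $t_2$ and $t^{\pm1}$, where $t=\diag(\omega,\omega,\omega,1)$. Only the last two fuse in $G_0.2$. There are five possibilities for $H_0$.
\begin{itemize}
\item $2^4{:}A_5$ has one class of elements of order $3$, so it is thin.
\item $\GU_3(2)$ misses the prime $5$ and the class $[J_2^2]$, so it is thin.
\item Type $\GU_1(2)\wr S_4$ is the case $q=3$ of Lemma \ref{l:o5}.
\item $P_1$ has index $45$. Each element of order $3$ has an eigenspace of dimension at least $2$, so it fixes a point. Hence the derangements of prime order form the unique class of elements of order $5$.
\item $\Sp_4(2)$ has index $36$ and contains conjugates of $t_1$ and $t_2$, but not of $t^{\pm1}$. So $G_0$ is not almost elusive, but $G_0.2$ is, because $E$ centralises $\gamma$.
\end{itemize}

\smallskip\noindent\emph{Let $n=5$ or $6$.} There are two $G_0$-classes of elements of order $11$, and $\phi$ fuses them.

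For $n=5$, the subgroups of type $P_1$ and $\GU_2(2)\perp\GU_3(2)$ miss the primes $5$ and $11$. The subgroup $P_2$ misses $11$ and the class of $t_1$. The subgroup $\Li_2(11)$ has one class of elements of order $3$, so it is thin too. The remaining types are $\GU_1(2)\perp\GU_4(2)$ and $\GU_1(2)\wr S_5$, of degrees $2^4\cdot11$ and $2^7\cdot11$. Both stabilisers in $G_0.2$ contain $E$, so $G$ is almost elusive exactly when $G=G_0.2$.

For $n=6$, the classes of elements of order $3$ in $G_0$ are represented by $t_1,t_2,t_3$, which are pairwise inequivalent. We may assume that $7$ or $11$ divides $|H_0|$. The subgroup $\Un_5(2)$ misses $7$ and $[J_2^3]$. The subgroups $2^9{:}\Li_3(4)$, $\Li_3(4).2$ and ${\rm M}_{22}$ have one class of elements of order $3$, so they are thin. This leaves $H_0=\Sp_6(2)$ and $\Un_4(3).2$, of index $2^6\cdot3^2\cdot11$ and $2^7\cdot11$. In both cases $|G:G_0|\le2$, so fusion of the elements of order $11$ requires $G=G_0.2$. This group has one class of maximal subgroups of each type.

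Now $\Sp_6(2)\times2$ contains $E$ and conjugates of all the $t_i$, so it gives an almost elusive action. Also, $E$ lies in the monomial group $(3^4{:}S_6)\langle\phi\rangle$, which has index prime to $15$ in $G_0.2$. The only core-free maximal subgroups with such an index are those of type $\Un_4(3)$. So one of them contains $E$, and this action is almost elusive as well.
\end{proof}

\begin{prop}
Theorem \ref{t:main} holds for $G_0=\Sp_6(2)$ and $\Omega_8^+(2)$.
\end{prop}

\begin{proof}
Let $G=\Sp_6(2)$. There is one class of elements of order $7$. There are three classes of elements, and of subgroups, of order $3$, with fixed spaces of dimension $4$, $2$ and $0$. The subgroup $P_2$ misses $5$ and $7$. Each of $2^5{:}S_6$, $2^6{:}\Li_3(2)$, $\Un_3(3){:}2$ and $\Li_2(8){:}3$ misses $5$ or $7$, and has at most two classes of subgroups of order $3$. So these five subgroups are thin.

The others are $\Or_6^-(2)$, $\Sp_2(2)\times\Sp_4(2)$ and $\Or_6^+(2)$, of index $28$, $336$ and $36$. Each contains a conjugate of $\langle t\rangle\times\Or_4^+(2)$, where $t\in\Sp_2(2)$ is a transvection. This group meets all four classes of involutions, which are called $b_1$, $a_2$, $c_2$, $b_3$ in \cite[Section 3.4]{BG}. The group $\Sp_2(2)\times\Sp_4(2)$ meets every class of elements of order $3$. The group $\Or_6^+(2)$ misses only the class with no fixed vectors, whose members preserve only a form of minus type. So all three actions are almost elusive, with $r=7$, $7$ and $3$.

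The group $\Omega_8^+(2)$ has five classes of subgroups of order $3$, and three of order $5$. The maximal subgroups $\Sp_6(2)$, $2^6{:}A_8$ and $A_9$ have at most three classes of subgroups of order $3$ and one of order $5$. The other maximal subgroups miss $7$. Each of them either has order not divisible by $25$, or is $(A_5\times A_5).2^2$, whose Sylow $3$-subgroups contain only four subgroups of order $3$. So every maximal subgroup is thin.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\end{document}
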